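\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HRIB}{\mathcal{HRIB}}
\newcommand{\RIB}{\mathcal{RIBBON}}
\newcommand{\Ut}{\widetilde{U_q(\g)}}

\begin{document}

\title[The half-twist via highest and lowest weight vectors]
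{The half-twist for $U_q(\g)$ via highest and lowest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Snyder and Tingley's theorem that $U_q(\g)$ is a
topological half-ribbon Hopf algebra. We do not assume the formula
$R=(X^{-1}\otimes X^{-1})\Delta(X)$ of Kirillov-Reshetikhin and
Levendorskii-Soibelman, nor the braid relations in the quantum Weyl group.
Both of these, and the fact that $X^{-2}$ is a ribbon element, are obtained by
evaluating on the tensor product of a highest and a lowest weight vector. We
also shorten the construction of the associated functor on ribbons with
half-twists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two ribbons can be made to cross by turning the pair through 180 degrees and
then turning each one back separately. In \cite{ST}, Snyder and Tingley express
this algebraically. They call an invertible element $t$ of a Hopf algebra a
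half-ribbon element if
\begin{enumerate}
\item $(t^{-1}\otimes t^{-1})\Delta(t)$ is a universal $R$-matrix, and
\item $t^{-2}$ is a ribbon element for that $R$-matrix.
\end{enumerate}
Their main theorem \cite[Theorem 5.2]{ST} says that a certain element
$X=JT_{w_0}$ in a completion of $U_q(\g)$ is a half-ribbon element, and that it
gives the standard $R$-matrix:
\begin{equation}\label{KRLS}
R=(X^{-1}\otimes X^{-1})\Delta(X).
\end{equation}
Here $T_{w_0}$ is the longest element of the quantum Weyl group, and $J$
rescales weight spaces.

The proof in \cite{ST} is brief because it quotes two substantial results. One
is \eqref{KRLS} itself, due to Kirillov-Reshetikhin \cite{KR} and
Levendorskii-Soibelman \cite{LS}. The usual way to prove this is to let the
braid group act on the algebra $U_q(\g)$, which takes calculations in each rank
two type, to construct root vectors, and to identify $R$ with a product of
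$q$-exponentials (see \cite[Chapter 8]{CP}). Etingof and Varchenko \cite{EV}
obtain it in another way, as a limit of identities for dynamical Weyl groups.
The other quoted result is the description of $X^2$ and of conjugation by $X$
from \cite{KT}, which again rests on the braid group action on $U_q(\g)$.

In the present work we prove the theorem without any of this theory. We use two
elementary facts.

$\bullet$ Every representation is spanned by the images, under module maps, of
vectors $v\otimes w$ with $v$ a highest and $w$ a lowest weight vector
(Lemma \ref{span}).

$\bullet$ A generator $T_i$ of the quantum Weyl group sends $a\otimes b$ to
$T_ia\otimes T_ib$ whenever $E_ia=0$ or $F_ib=0$ (Lemma \ref{rankone}).

\noindent By the first it is enough to check identities on $v\otimes w$, and by
the second this is easy to do. We make three such checks. They give the braid
relations, formula \eqref{KRLS}, and the value of $X^2$. There are no root
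vectors and no case distinctions, and we never need to know how $T_i$ commutes
with $E_j$ or $F_j$ for $j\neq i$. Apart from basic facts about Weyl groups and
highest weight modules, the only input is the standard ribbon structure on
$U_q(\g)$, recalled in Theorem \ref{standard}.

The whole proof is in Section \ref{mainsec}. That section ends with a quick
derivation of the result from \cite{ST} that the standard ribbon element of
$U_q(\fsl_2)$ does not come from a half-ribbon element. In Section
\ref{functorsec}, which is independent of Section \ref{mainsec}, we reprove the
other principal result of \cite{ST}, that a half-ribbon element defines a
functor on ribbons with half-twists. There we keep the original idea and only
shorten the argument.

\section{Conventions}\label{conventions}

Our notation is mostly that of \cite{ST} and \cite{CP}.

$\bullet$ $\g$ is a complex semisimple Lie algebra, with simple roots
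$\alpha_i$, fundamental weights $\omega_i$ and simple reflections $s_i$. The
longest element of the Weyl group is $w_0$. The sum of the positive roots is
$2\rho$, and the sum of the positive coroots is $2\rho^\vee$.

$\bullet$ $(\cdot,\cdot)$ is a Weyl group invariant symmetric form for which
each $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer, and $q_i=q^{d_i}$. We
work over $\mathbb{C}(q)$, with a root of $q$ adjoined so that
$q^{(\lambda,\mu)/2}$ makes sense for all weights $\lambda,\mu$.

$\bullet$ $U_q(\g)$ has generators $E_i,F_i,K_i^{\pm1}$, and $K_i$ acts on
vectors of weight $\lambda$ by $q^{(\alpha_i,\lambda)}$. The $K_i$ are
grouplike, and
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i.
\]

$\bullet$ $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and
$F_i^{(n)}=F_i^n/([1]_i\cdots[n]_i)$.

$\bullet$ Representations are finite dimensional and of Type 1. They are direct
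sums of the irreducible highest weight modules $V_\lambda$.

$\bullet$ A weight vector is \emph{highest} if it is killed by all $E_i$, and
\emph{lowest} if it is killed by all $F_i$. We allow the zero vector. Tensor
products of highest vectors are highest. By complete reducibility, a nonzero
highest vector can be sent by a module map to any highest vector of the same
weight in any representation. The same statements hold for lowest vectors.

$\bullet$ $\Ut=\prod_\lambda\End(V_\lambda)$. An element $Z$ of this completion
is the same thing as a linear operator on each representation, commuting with
all module maps. In particular $Z$ preserves submodules. Its action on tensor
products is $\Delta(Z)$.

$\bullet$ $\Flip$ exchanges two tensor factors, and $\rev$ reverses the order of
any number of factors.

\section{Background}

\subsection{Ribbon and half-ribbon elements}

Let $(\Hopf,R)$ be a quasi-triangular Hopf algebra, with $R=\sum R'\otimes R''$.
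The maps $\sigma_{A,B}=\Flip\circ R:A\otimes B\to B\otimes A$ are module
isomorphisms, natural in $A$ and $B$, and
\begin{equation}\label{hexagon}
\sigma_{B,M\otimes N}=(1\otimes\sigma_{B,N})(\sigma_{B,M}\otimes 1).
\end{equation}

\begin{Definition}\label{ribbondef}
Set $u=\sum S(R'')R'$. An invertible central element $\vartheta$ is a ribbon
element if
\[
\vartheta^2=uS(u),\quad S(\vartheta)=\vartheta,\quad
\varepsilon(\vartheta)=1,\quad
\Delta(\vartheta)=(\vartheta\otimes\vartheta)(R_{21}R)^{-1}.
\]
\end{Definition}

\begin{Definition}[\cite{ST}]
Let $t$ be an invertible element of a Hopf algebra $\Hopf$. The pair
$(\Hopf,t)$ is a half-ribbon Hopf algebra if $(t^{-1}\otimes t^{-1})\Delta(t)$
is a quasi-triangular structure with ribbon element $t^{-2}$. One adds the word
``topological'' when these elements lie in completions.
\end{Definition}

\subsection{The standard ribbon structure on $U_q(\g)$}

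The following is independent of the quantum Weyl group. For $R$ see
\cite[Chapters 4 and 32]{L}, or \cite[Section 2.2]{T} for a statement in our
conventions. For $C$ see \cite{D} or \cite[Corollary 8.3.16]{CP}.

\begin{Theorem}\label{standard}
$U_q(\g)$ is topologically quasi-triangular, with standard $R$-matrix of the
form $R=D\,(1+\sum_{\beta>0}\Theta_\beta)$. Here $D$ multiplies $a\otimes b$ by
$q^{(\wt a,\wt b)}$, and $\Theta_\beta$ is a linear combination of terms
$e\otimes f$, with $e$ a monomial in the $E_i$ of weight $\beta$ and $f$ a
monomial in the $F_i$ of weight $-\beta$. The element $C\in\Ut$ acting on
$V_\lambda$ by $q^{-(\lambda,\lambda+2\rho)}$ is a ribbon element for $R$. \qed
\end{Theorem}

We use the shape of $R$ only through its consequence that, for weight vectors
$a$ and $b$,
\begin{equation}\label{Reasy}
\sigma(a\otimes b)=q^{(\wt a,\wt b)}\,b\otimes a
\qquad\text{if $a$ is highest or $b$ is lowest.}
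\end{equation}

\subsection{The element $X$}

Under the subalgebra generated by $E_i,F_i,K_i^{\pm1}$, every representation is
a direct sum of strings $\eta,F_i\eta,\dots,F_i^{(n)}\eta$, where $\eta$ is a
weight vector with $E_i\eta=0$ and $K_i\eta=q_i^n\eta$.

\begin{Definition}\label{defT}
$T_i\in\Ut$ acts on each such string by
\begin{equation}\label{Tformula}
T_i\big(F_i^{(k)}\eta\big)=(-1)^l q_i^{\,l(k+1)}F_i^{(l)}\eta,
\qquad k+l=n.
\end{equation}
\end{Definition}

Thus $T_i$ is invertible, sends vectors of weight $\lambda$ to vectors of weight
$s_i\lambda$, and commutes with all module maps for this subalgebra. It fixes
any vector which is fixed by $K_i$ and killed by either $E_i$ or $F_i$. Taking
$k=0$ and then $k=n$ gives
\begin{equation}\label{Tsquare}
T_i^2\eta=(-q_i)^n\eta.
\end{equation}

\begin{Definition}\label{defX}
Let $T_{w_0}=T_{i_m}\cdots T_{i_1}$, where $s_{i_m}\cdots s_{i_1}$ is a reduced
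word for $w_0$. Let $J$ act on vectors of weight $\lambda$ by
$q^{(\lambda,\lambda)/2+(\lambda,\rho)}$. Set $X=JT_{w_0}$.
\end{Definition}

We show in Proposition \ref{braid} that the choice of reduced word does not
matter.

\begin{Comment}
$T_i$ is the operator $T''_{i,1}$ of \cite[Section 5.2]{L}. This is the
normalization used in the formulas of \cite[Lemma 3.10]{ST} and
\cite[Section 5.2]{KT}, so $X$ is the element studied there. The triple sum
defining $T_i$ in those papers is misprinted. It should run over
$-a+b-c=\langle\wt v,\alpha_i^\vee\rangle$, with coefficient
$(-1)^bq_i^{b-ac}$.
\end{Comment}

\section{The half-ribbon structure on $U_q(\g)$}\label{mainsec}

Let $\kappa\in\Ut$ act on vectors of weight $\lambda$ by
$(-1)^{\langle\lambda,2\rho^\vee\rangle}$. It is grouplike, it squares to $1$,
and it is central because $\langle\alpha_i,2\rho^\vee\rangle=2$.

\begin{Theorem}[{\cite[Theorem 5.2]{ST}}]\label{main}
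The element $(X^{-1}\otimes X^{-1})\Delta(X)$ equals the standard $R$-matrix,
and $X^{-2}$ is a ribbon element for it, namely $\kappa C$. Hence $X$ makes
$U_q(\g)$ into a topological half-ribbon Hopf algebra.
\end{Theorem}

We first establish the two facts from the introduction, and then make the three
checks.

\subsection{Highest and lowest vectors}

\begin{Lemma}\label{span}
Every representation $V$ is spanned by the vectors $\varphi(v\otimes w)$, where
$\varphi:M\otimes N\to V$ is a module map, $v\in M$ is highest, and $w\in N$ is
lowest.
\end{Lemma}

\begin{proof}
Taking $N$ trivial shows that the span contains all highest vectors of $V$. So
it is enough to show that it is stable under each $F_i$. We have
$F_i\varphi(v\otimes w)=\varphi(F_iv\otimes w)$, and we may assume that $M$ is
irreducible and generated by $v$. The vector
\[
v'=F_iv\otimes v-K_iv\otimes F_iv\in M\otimes M
\]
is highest. Indeed, $E_j$ kills both terms for $j\ne i$, and
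$E_iv'=E_iF_iv\otimes K_iv-K_iv\otimes E_iF_iv$ vanishes because $E_iF_iv$ and
$K_iv$ are both multiples of $v$.

Let ${}^*M$ be the dual of $M$ for which evaluation
$\ev:M\otimes{}^*M\to\mathbf{1}$ is a module map. Let $\xi\in{}^*M$ take the
value $1$ on $v$ and vanish on the other weight spaces. Its weight is minimal,
so $\xi$ and $\xi\otimes w$ are lowest. Finally,
\[
\varphi(F_iv\otimes w)
=\varphi\circ(1\otimes\ev\otimes1)\big(v'\otimes(\xi\otimes w)\big).\qedhere
\]
\end{proof}

\begin{Lemma}\label{rankone}
If $E_ia=0$ or $F_ib=0$, then $T_i(a\otimes b)=T_ia\otimes T_ib$.
\end{Lemma}

\begin{proof}
This concerns only the Hopf subalgebra generated by $E_i,F_i,K_i^{\pm1}$, so we
work with $U_q(\fsl_2)$ and drop the index $i$. Let $x$ and $y=Fx$ be the string
spanning the two dimensional representation. Then $Tx=-qy$.

First take $a=x$ and $b=\eta_k$, where $\eta_k=F^{(k)}\eta$ for $0\le k\le n$ is
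a string. Put $\eta_{-1}=\eta_{n+1}=0$ and
\[
p_k=y\otimes\eta_{k-1}+q^{-k}x\otimes\eta_k,\qquad
r_k=[n-k]\,y\otimes\eta_k-q^{n-k}[k+1]\,x\otimes\eta_{k+1},
\]
so that $r_{-1}=r_n=0$. The vectors $p_0$ and $r_0$ are highest, of weights
$n+1$ and $n-1$. The identity $[c+d]=q^{-d}[c]+q^c[d]$ gives
$Fp_k=[k+1]p_{k+1}$ and $Fr_k=[k+1]r_{k+1}$, so the $p_k$ and the $r_k$ are
strings. With $l=n-k$, the same identity gives
\[
[l+1]p_k-r_{k-1}=[n+1]\,x\otimes\eta_k,\qquad
q^{n+1}[l+1]p_{l+1}+r_l=q^{l+1}[n+1]\,y\otimes\eta_l.
\]
By \eqref{Tformula}, $Tp_k=(-1)^{l+1}q^{lk+n+1}p_{l+1}$ and
$Tr_{k-1}=(-1)^lq^{lk}r_l$. So $T$ sends the first displayed vector to
$(-1)^{l+1}q^{lk}$ times the second. That is,
\[
T(x\otimes\eta_k)=(-1)^{l+1}q^{lk+l+1}y\otimes\eta_l=Tx\otimes T\eta_k.
\]

Hence $T(x\otimes b)=Tx\otimes Tb$ for every vector $b$ of every
representation. By iteration,
$T(x^{\otimes m}\otimes b)=(Tx)^{\otimes m}\otimes Tb
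=T(x^{\otimes m})\otimes Tb$. Every highest vector is the image of some
$x^{\otimes m}$ under a module map, so this settles the case $Ea=0$.

Now let $Fb=0$. We have $TF=-K^{-1}ET$, since both sides send $\eta_k$ to
$(-1)^{l-1}q^{(l-1)(k+2)}[k+1]\eta_{l-1}$. In particular $ETb=0$. If the lemma
holds for $a\otimes b$, then
\[
T(Fa\otimes b)=TF(a\otimes b)=-K^{-1}E(Ta\otimes Tb)=TFa\otimes Tb,
\]
so it holds for $Fa\otimes b$. It holds when $a$ is highest, and therefore for
all $a$.
\end{proof}

\begin{Lemma}\label{words}
Let $s_{i_m}\cdots s_{i_1}$ be any reduced word, and $T=T_{i_m}\cdots T_{i_1}$.
\begin{enumerate}
\item\label{killed} If $v$ is highest, then $E_{i_k}$ kills
$T_{i_{k-1}}\cdots T_{i_1}v$. If $w$ is lowest, then $F_{i_k}$ kills
$T_{i_{k-1}}\cdots T_{i_1}w$.
\item\label{split} If $a$ is highest or $b$ is lowest, then
$T(a\otimes b)=Ta\otimes Tb$.
\end{enumerate}
\end{Lemma}

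\begin{proof}
Since the word is reduced, the root
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ is positive. Let $v\neq0$ have
weight $\lambda$. Then $E_{i_k}T_{i_{k-1}}\cdots T_{i_1}v$ lies in the copy of
$V_\lambda$ generated by $v$. Its weight is Weyl group conjugate to
$\lambda+\beta_k$, so it is zero. The argument for $w$ is the same. For
\eqref{split}, apply Lemma \ref{rankone} one letter at a time.
\end{proof}

\begin{Comment}
These lemmas are not new as statements. Lemma \ref{span} is a weak form of
\cite[Proposition 23.3.10]{L}, and the vector $v'$ plays a similar role in
Neshveyev and Tuset's account \cite{NT} of the Kazhdan-Lusztig theorem. Lemma
\ref{rankone} can be read off from the formula for $\Delta(T_i)$ in
\cite[Section 5.3]{L}. The argument for Lemma \ref{words} part \eqref{killed} is
the usual one, as in \cite[Section 5.2]{KT}.
\end{Comment}

\subsection{The braid relations}

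The following is known (see \cite[Theorem 39.4.3]{L}), and a reader who regards
it as part of the definition of $X$ can skip the proof.

\begin{Proposition}\label{braid}
The $T_i$ satisfy the braid relations. Hence $T_{w_0}$ is independent of the
reduced word.
\end{Proposition}

\begin{proof}
Any two reduced words for $w_0$ are connected by braid moves, so the first
statement implies the second. For the first, restrict to a subalgebra and assume
that $\g$ has rank two. We must show that the products $T$ and $T'$ given by the
two reduced words for $w_0$ are equal.

Let $i$ be either index and $j$ the other. Put $w'=w_0s_j$, and let $T_{w'}$ be
the product given by its unique reduced word. The two words for $w_0$ arise by
adding a letter at one end of this word or the other. So $w_0=w's_j=s_kw'$ for
some $k$, and $\{T,T'\}=\{T_{w'}T_j,\ T_kT_{w'}\}$.

Let $v$ be highest of weight $\omega_i$. Then $T_jv=v$. The vector $T_{w'}v$ is
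killed by $E_k$, by Lemma \ref{words} part \eqref{killed}. It is fixed by $K_k$,
since $s_kw'\omega_i=w's_j\omega_i=w'\omega_i$. So it is fixed by $T_k$, and
$Tv=T_{w'}v=T'v$.

Every highest vector is the image under a module map of a tensor product of
highest vectors of fundamental weights. By Lemma \ref{words} part \eqref{split},
$T$ and $T'$ therefore agree on all highest vectors $v$. Using $F_k$ and
$-\omega_i$ in place of $E_k$ and $\omega_i$, they agree on all lowest vectors
$w$. By part \eqref{split} again they agree on every $v\otimes w$, and so $T=T'$
by Lemma \ref{span}.
\end{proof}

\subsection{The coproduct of $X$}

For weight vectors we have $J(a\otimes b)=q^{(\wt a,\wt b)}Ja\otimes Jb$. Since
$w_0$ preserves the form, Lemma \ref{words} gives the following companion to
\eqref{Reasy}:
\begin{equation}\label{Xeasy}
X(a\otimes b)=q^{(\wt a,\wt b)}\,Xa\otimes Xb
\qquad\text{if $a$ is highest or $b$ is lowest.}
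\end{equation}
Also, $X$ preserves each irreducible submodule and acts on weights by $w_0$, so
it interchanges highest and lowest vectors.

\begin{Proposition}\label{coproduct}
$\Delta(X)=R_{21}(X\otimes X)=(X\otimes X)R$.
\end{Proposition}

\begin{proof}
The first equality says that, for all $a\in A$ and $b\in B$,
\begin{equation}\label{goal}
X(a\otimes b)=\sigma_{B,A}(Xb\otimes Xa).
\end{equation}
Both sides are bilinear, and natural in $A$. By Lemma \ref{span} we may assume
that $a=v\otimes w$ with $v$ highest and $w$ lowest, and that $v,w,b$ have
weights $\lambda,\mu,\nu$. Then
\begin{align}
X(v\otimes w\otimes b)
&=q^{(\lambda,\mu+\nu)}\,Xv\otimes X(w\otimes b)\label{c1}\\
&=q^{(\lambda,\mu+\nu)-(\mu,\nu)}\,Xv\otimes X\sigma(b\otimes w)\label{c2}\\
&=q^{(\lambda,\mu+\nu)}\,Xv\otimes\sigma(Xb\otimes Xw)\label{c3}\\
&=q^{(\lambda,\mu)}\,(1\otimes\sigma)(\sigma\otimes1)
   (Xb\otimes Xv\otimes Xw)\label{c4}\\
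&=\sigma\big(Xb\otimes X(v\otimes w)\big).\label{c5}
\end{align}
Here \eqref{c1} is \eqref{Xeasy}, and \eqref{c2} is \eqref{Reasy}. For
\eqref{c3}, commute $X$ past the module map $\sigma$ and use \eqref{Xeasy}.
Equation \eqref{c4} is \eqref{Reasy}, which applies because $Xv$ is lowest, and
\eqref{c5} follows from \eqref{hexagon} and \eqref{Xeasy}. This proves
\eqref{goal}.

Flipping the first equality gives $\Delta^{op}(X)=R(X\otimes X)$. Thus
$\Delta(X)=R^{-1}\Delta^{op}(X)R=(X\otimes X)R$.
\end{proof}

\subsection{The square of $X$}

\begin{Proposition}\label{square}
$\kappa CX^2=1$.
\end{Proposition}

\begin{proof}
Set $Z=\kappa CX^2$. Flipping the second equality of Proposition \ref{coproduct}
gives $R(X\otimes X)=(X\otimes X)R_{21}$, so
\[
\Delta(X^2)=(X\otimes X)R(X\otimes X)R=(X^2\otimes X^2)R_{21}R.
\]
Since $C$ is a ribbon element, it follows that $Z$ is grouplike.

Let $v$ be highest of weight $\lambda$. Fix a reduced word
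$w_0=s_{i_m}\cdots s_{i_1}$, put $v_k=T_{i_{k-1}}\cdots T_{i_1}v$, and let
$\beta_k$ be as in the proof of Lemma \ref{words}. That lemma says
$E_{i_k}v_k=0$, so \eqref{Tsquare} gives
\[
T_{i_k}v_{k+1}=T_{i_k}^2v_k
=(-1)^{\langle\lambda,\beta_k^\vee\rangle}q^{(\lambda,\beta_k)}v_k.
\]
The $\beta_k$ are all the positive roots. As in \cite[Section 6]{KT}, we use
that the reversed word is also a reduced word for $w_0$. By Proposition
\ref{braid},
\[
T_{w_0}^2v=T_{i_1}\cdots T_{i_m}v_{m+1}
=(-1)^{\langle\lambda,2\rho^\vee\rangle}q^{(\lambda,2\rho)}v.
\]
The two factors of $J$ in $X^2v$ act in weights $w_0\lambda$ and $\lambda$.
Since $w_0\rho=-\rho$, together they contribute $q^{(\lambda,\lambda)}$. Hence
$Zv=v$.

Since $Z$ commutes with $X$, it also fixes all lowest vectors $w$. Being
grouplike, it fixes every $v\otimes w$. So $Z=1$ by Lemma \ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
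Proposition \ref{coproduct} gives $R=(X^{-1}\otimes X^{-1})\Delta(X)$, and
Proposition \ref{square} gives $X^{-2}=\kappa C$. The element $\kappa$ is
central, with $\kappa^2=1$, $S(\kappa)=\kappa$, $\varepsilon(\kappa)=1$ and
$\Delta(\kappa)=\kappa\otimes\kappa$. So $\kappa C$ inherits each condition of
Definition \ref{ribbondef} from $C$.
\end{proof}

The sign $\kappa$ cannot always be avoided by choosing a different half-ribbon
element.

\begin{Corollary}[{\cite[Section 5.3]{ST}}]
Let $\g=\fsl_2$. If $t\in\Ut$ is invertible and
$(t^{-1}\otimes t^{-1})\Delta(t)=R$, then $t^{-2}\neq C$.
\end{Corollary}

\begin{proof}
By Theorem \ref{main}, $g=tX^{-1}$ is grouplike. Take $x,y$ as in the proof of
Lemma \ref{rankone}. The vector $z=y\otimes x-q\,x\otimes y$ spans a trivial
submodule, so $g\otimes g$ fixes $z$. It then fixes $\Flip(z)$, and also
$\Flip(z)+qz=(1-q^2)\,x\otimes y$. Thus $gx=cx$ and $gy=c^{-1}y$ for some scalar
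$c$. Since $X$ exchanges the lines through $x$ and $y$, on their span we have
$gXg=X$, and so $t^{-2}=X^{-2}=-C$.
\end{proof}

\section{The functor on ribbons with half-twists}\label{functorsec}

In this section $(\Hopf,t)$ is any half-ribbon Hopf algebra, possibly
topological. For a finite dimensional representation $V$, let $V^{C_t}$ be the
same vector space with $h\in\Hopf$ acting as $tht^{-1}$. Then
$t:V\to V^{C_t}$ is a module isomorphism, and $t$ acts on $V$ and on $V^{C_t}$
by the same linear map.

\subsection{The topological categories}

We recall the monoidal category $\HRIB$ of \cite[Section 4.2]{ST}. An object is
a row of intervals. Each interval carries a representation, points up or down,
and is shaded or unshaded. A morphism is an isotopy class of tangles of labeled,
directed ribbons, each with one shaded and one unshaded side, which match these
data at their ends. The unshaded objects form the usual category $\RIB$ of
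ribbon tangles, as a full subcategory. The caps, cups, crossings and full twists
of both signs generate $\RIB$ as a monoidal category.

Write $c_{A,B}:A\otimes B\to B\otimes A$ for the positive crossing of two
objects, which is natural in $A$ and $B$. Write $I_A$ for the invertible
morphism which turns all the ribbons of $A$ together through a positive
half-twist. Its target is $A$ with the order and the shadings reversed. The
isotopy described at the start of this paper is
\begin{equation}\label{isotopy}
I_{A\otimes B}=(I_B\otimes I_A)\circ c_{A,B}.
\end{equation}

Since $t^{-2}$ is a ribbon element, we have the Reshetikhin-Turaev functor
$\cF':\RIB\to\Hopf\text{-rep}$ (see \cite{RT} or \cite[Theorem 5.3.2]{CP}). It
is monoidal, and sends an interval labeled $V$ to $V$ if it points up and to
$V^*$ if it points down. It sends $c_{A,B}$ to $\sigma_{\cF'(A),\cF'(B)}$, and
the positive full twist of a ribbon to the inverse $t^2$ of the ribbon element.

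\subsection{Extending the functor}

\begin{Theorem}[{\cite[Theorem 4.11]{ST}}]\label{functor}
Exactly one monoidal functor $\cF:\HRIB\to\Hopf\text{-rep}$ has the following
properties.
\begin{enumerate}
\item\label{f1} An upward or downward interval labeled $V$ goes to $V$ or $V^*$
respectively if it is unshaded, and to $V^{C_t}$ or $(V^*)^{C_t}$ if it is
shaded.
\item\label{f2} Unshaded caps and cups have the same images as under $\cF'$.
\item\label{f3} For every nonempty object $A$ we have $\cF(I_A)=\rev\circ t$,
where $t$ acts on $\cF(A)$ through the iterated coproduct.
\end{enumerate}
This functor extends $\cF'$.
\end{Theorem}

\begin{proof}
Part \eqref{f1} defines $\cF$ on objects. Let $A^\circ$ be $A$ with all shading
removed. We define isomorphisms $h_A:A^\circ\to A$ and
$\tau_A:\cF'(A^\circ)\to\cF(A)$ as tensor products over the intervals of $A$. On
an unshaded interval both are the identity. On a shaded interval they are the
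positive half-twist and $t$ respectively. For $f:A\to B$ set
\[
\cF(f)=\tau_B\circ\cF'(h_B^{-1}fh_A)\circ\tau_A^{-1}.
\]
This respects composition and tensor products, extends $\cF'$, and sends $h_A$
to $\tau_A$. By naturality of $c$ and $\sigma$, it sends every $c_{A,B}$ to
$\sigma_{\cF(A),\cF(B)}$.

We prove \eqref{f3} by induction on the number of intervals. If $A$ is a single
shaded interval, then $I_{A^\circ}=h_A$ goes to $t$. Also $I_Ah_A$ is a positive
full twist, so $I_A$ goes to $t^2t^{-1}=t$. If \eqref{f3} holds for $A$ and $B$,
then by \eqref{isotopy}
\[
\cF(I_{A\otimes B})
=\big((\rev\circ t)\otimes(\rev\circ t)\big)\circ\Flip\circ R
=\rev\circ(t\otimes t)R=\rev\circ\Delta(t).
\]

For uniqueness, \eqref{f3} determines the images of the $h_A$ and of the full
twists, and by \eqref{isotopy} those of the crossings. With \eqref{f2}, this
determines the functor on $\RIB$, and hence on every
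$f=h_B(h_B^{-1}fh_A)h_A^{-1}$.
\end{proof}

\begin{Comment}
Untwisting the shaded ends is the idea of \cite[Proposition 4.15]{ST}. The
argument above omits the formulas for the Drinfeld and pivotal elements, the
calculation of shaded caps and cups, and the factorization of the longest braid
which appear there. Equation \eqref{isotopy} is the axiom for the half-balanced
categories of Enriquez \cite{E}.
\end{Comment}

\section{Questions}

\begin{Question}
Can the coproduct of the universal $K$-matrix of a quantum symmetric pair be
found by evaluating on a small family of vectors?
\end{Question}

In \cite{BK} that coproduct is computed from the coproducts of several factors,
one of which is $T_{w_0}^{-1}$. To argue as in Proposition \ref{coproduct}, one
would need vectors which span in the sense of Lemma \ref{span}, and on which the
$K$-matrix satisfies an analogue of \eqref{Xeasy}.

\end{document}
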